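\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\UU{\overline{\mathcal A}}
\def\hA{\widehat{\mathbb A}}
\def\B{{\mathcal B}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\def\SS{{\mathcal S}}
\def\ZZ{{\mathcal Z}}
\def\GCC{{\mathcal{GC}}}
\def\NGCC{\overline{\mathcal{GC}}{}_n^D}
\def\fy{\varphi}
\def\one{\mathbf 1}
\def\x{{\mathbf x}}
\def\Mat{\operatorname{Mat}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\Div{\operatorname{div}}

\begin{document}

\title[Generalized cluster algebras on the double of $GL_n$]
{Generalized Cluster Algebras on the Drinfeld Double of $GL_n$: Generation and Non-uniqueness}
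\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein identified the ring of regular functions on the Drinfeld double of $GL_n$ with a generalized upper cluster algebra compatible with the standard Poisson--Lie bracket. We prove that the word ``upper'' can be removed if and only if $n\le 3$. For $n\le3$ all matrix entries are cluster variables of their structure, while for $n\ge4$ no compatible generalized cluster structure has cluster variables that generate the ring. For every $n\ge4$ we also construct infinitely many pairwise non-isomorphic regular complete generalized cluster structures on the double, all compatible with the standard bracket and having the same frozen variables. The obstruction to generation is a codimension two cycle on a generic symplectic leaf that does not change under mutations. It applies to periodic band matrices as well.
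\end{abstract}

\maketitle

\section{Introduction}

A cluster structure gives rise to two rings: the cluster algebra, generated by the cluster variables, and the upper cluster algebra, which consists of the functions that are Laurent in every cluster. They may differ \cite{BFZ}, and it is usually the second one that is first identified with a coordinate ring. When this has been done, the structure is called complete. Two questions then remain. Do the cluster variables generate the coordinate ring? How many complete structures does the variety carry? We study both questions for generalized cluster structures \cite{CS,GSVDouble} on the Drinfeld double $D(GL_n)=GL_n\times GL_n$ with its standard Poisson--Lie bracket.

Gekhtman, Shapiro and Vainshtein built one complete compatible structure on $D(GL_n)$ in \cite{GSVDouble}, and a second regular structure $\NGCC$ in \cite{GSVstair}. The main theorem of \cite{GSV} states that $\NGCC$ is complete and compatible too. Its proof shows that all entries of a pair $(X,Y)$ outside the first row of $X$ are cluster variables, but it places the entries of that row only in the upper cluster algebra. It is also shown in \cite{GSV} that for $n=4$ the two constructions give different structures with the same bracket and frozen variables, which answers a question of Keel; the same is conjectured there for $n>4$. Another variety with two cluster structures was found by Zhou \cite{Zhou}, and structures on the double for other Poisson brackets were constructed by Voloshyn \cite{Vo}.

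On the first question, the closest work we know concerns algebras related to periodic band matrices. Fraser \cite{FrCyc} exhibited a proper inclusion of a generalized cluster algebra in its upper cluster algebra for cyclic symmetry loci. An, Li and Luo \cite{ALL} proved that certain Grothendieck rings in type $A_2$ are generalized cluster algebras, and they use an example in type $A_3$ to explain why the upper algebra is needed in general. These results are about specific seeds.

In this paper we prove that $\O(D(GL_n))$ is a generalized cluster algebra compatible with the standard bracket if and only if $n\le3$. In the positive direction, this strengthens the theorem of \cite{GSV} for $\NGCC$ itself. The negative direction assumes nothing about the seed, its frozen variables or its exchange degrees. We then show that for every $n\ge4$ the structure $\NGCC$ is one member of an infinite family of regular complete compatible structures with the same frozen variables. The family remains infinite modulo all automorphisms of the variety $D(GL_n)$. We do not classify the complete compatible structures, and in particular we do not claim uniqueness for $n\le3$.

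Section~\ref{prelim} collects the definitions and the results of \cite{GSV} that we use. The main result of Section~\ref{generation} is Theorem~\ref{main}, on generation by cluster variables. Its negative part is proved in Sections~\ref{leaves}--\ref{firstrow}, and its positive part in Section~\ref{small}. The infinite family is the subject of Theorem~\ref{family} in Section~\ref{many}. Section~\ref{band} extends the negative part of Theorem~\ref{main} to periodic band matrices with at least five diagonals.

\section{Preliminaries}\label{prelim}

\subsection{Generalized cluster structures}
We use the definitions of \cite{GSVDouble,GSV}, written in matrix form. A seed consists of an extended cluster $\x=(x_i)$ of mutable and frozen variables, a quiver with a multiplicity $d_k$ at each mutable vertex $k$, and strings $(p_{k0},\dots,p_{kd_k})$ of monomials in the frozen variables with $p_{k0}=p_{kd_k}=1$. For mutable $k$, let $b_{ki}$ be the signed number of edges $k\to i$, multiplied by $d_k$ if $i$ is mutable. Put $[b]_+=\max(b,0)$. The mutation at $k$ replaces $x_k$ by $x_k'$, where
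\begin{equation}\label{exchange}
x_kx_k'=P_k=\sum_{r=0}^{d_k}M_{kr},\qquad
M_{kr}=p_{kr}\prod_i x_i^{\lfloor r[b_{ki}]_+/d_k\rfloor+\lfloor (d_k-r)[-b_{ki}]_+/d_k\rfloor}.
\end{equation}
It reverses the $k$th string, changes the sign of $b_{ji}$ if $k\in\{i,j\}$, and otherwise replaces $b_{ji}$ by
\begin{equation}\label{matmut}
b'_{ji}=b_{ji}+[b_{jk}]_+[b_{ki}]_+-[-b_{jk}]_+[-b_{ki}]_+ .
\end{equation}
Thus mutations do not affect whether $d_j$ divides $b_{ji}$. The polynomial $P_k$ is not divisible by any variable. A generalized cluster structure $\GCC$ is a mutation class of seeds. We count the frozen variables among the cluster variables.

Throughout, $V$ is a smooth irreducible affine Poisson variety over $\C$ with $\O(V)$ factorial, and extended clusters freely generate $\C(V)$. As in \cite[Section~2.1]{GSVDouble}, the ground ring $\hA$ is generated over $\C$ by the frozen variables and the inverses of those that do not vanish on $V$. Let $L(\x)$ be the ring of Laurent polynomials over $\hA$ in the mutable variables of $\x$. The \emph{generalized cluster algebra} $\A$ is generated over $\hA$ by all cluster variables, and the \emph{upper} one is $\UU=\bigcap_\x L(\x)$. The Laurent phenomenon states that $\A\subseteq\UU$, see \cite{CS} and \cite[Section~2.1]{GSVDouble}.

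The structure is \emph{regular} if all cluster variables lie in $\O(V)$, \emph{complete} if $\UU=\O(V)$, and \emph{compatible} with the bracket if the $\{\log x_i,\log x_j\}$ are rational constants in every extended cluster. We call it \emph{admissible} if it is compatible and at least one of $\A$, $\UU$ equals $\O(V)$. In both cases $\A\subseteq\O(V)\subseteq\UU$.

Let $V^\circ\subseteq V$ be the set where no frozen variable vanishes, and let $\A^\circ$ be the localization of $\A$ at all frozen variables. A \emph{Poisson hypersurface} is a hypersurface in $V$, possibly reducible or empty, to which all Hamiltonian vector fields are tangent. It is a union of symplectic leaves. Given a seed, let $T\subseteq V$ be the set where all $x_i$ are nonzero, and $T_k$ the set where all $x_i$ with $i\ne k$ are nonzero. The following facts are standard for ordinary cluster algebras, cf.\ \cite{BFZ,GLS}.

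\begin{lemma}\label{basic}
For every seed of an admissible structure and every mutable $k$:

{\rm (i)} $T_k$ is the hypersurface $x_kx_k'=P_k$ in the product of $\C^2$ and the torus with coordinates $x_i$, $i\ne k$;

{\rm (ii)} if $z\in\O(V)$ and $x_kz$ is a polynomial in the $x_i$, $i\ne k$, then $P_k$ divides this polynomial;

{\rm (iii)} the common zeros of two distinct variables of the seed have codimension at least two in $V^\circ$;

{\rm (iv)} $V\setminus V^\circ$ is a Poisson hypersurface.
\end{lemma}

\begin{proof}
Write $z\in\O(V)$ as $\sum_r a_rx_k^r$, with $a_r$ Laurent in the other variables. Since $z$ is also Laurent in the adjacent cluster, $P_k^r$ divides $a_{-r}$ for $r>0$. This gives (i) and (ii). It also shows that a regular Laurent monomial can contain a negative power of $x_k$ only if $P_k$ is constant, in which case $x_k$ is a unit.

A common prime factor $q$ of $x_i$ and $x_j$ is invertible on $T$, so it is a Laurent monomial up to a constant. Apply the last observation to $q$, $x_i/q$ and $x_j/q$. It follows that $q$ involves only frozen variables and units, which proves (iii).

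If $f$ is frozen, the derivation $\{\log f,\cdot\}$ multiplies every Laurent monomial in every extended cluster by a constant. Hence it preserves both $\A$ and $\UU$. So $\{f,\O(V)\}\subseteq f\O(V)$, which is (iv).
\end{proof}

\subsection{The Drinfeld double}
Let $D=D(GL_n)$, $n\ge2$, be the variety of pairs $(X,Y)$ of invertible matrices. For a function $f$ on $D$, define $\xi=E_Rf$ and $\eta=E_Lf$ by requiring that $\Tr(\xi\delta)$ and $\Tr(\eta\delta)$ be the derivatives of $f$ along $(\delta X,\delta Y)$ and $(X\delta,Y\delta)$, respectively. Let $R_+(\delta)$ be the strictly upper triangular part of $\delta$ plus half of its diagonal part, and put $R_-=R_+-\operatorname{id}$. The formula for the standard bracket in \cite[Section~3.2]{GSV} says that $\{f,\cdot\}$ is the vector field
\begin{equation}\label{ham}
\dot X=XR_+(\eta)-R_+(\xi)X,\qquad \dot Y=YR_-(\eta)-R_-(\xi)Y.
\end{equation}

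Subscripts of a matrix indicate rows and superscripts indicate columns. Put
\[
g_{ij}=\det X_{[i,n]}^{[j,j+n-i]}\quad(j\le i),\qquad h_{ij}=\det Y_{[i,i+n-j]}^{[j,n]}\quad(i\le j),
\]
and write $\det(\lambda Y+\mu X)=\sum_i c_i\mu^i\lambda^{n-i}$ and $\tilde c_i=(-1)^{i(n-1)}c_i$. Let $\Phi$ be the square matrix with $n$ block rows and $n-1$ block columns that has $Y_{[2,n]}$ in the block positions $(i,i)$, $X_{[2,n]}$ in the positions $(i+1,i)$, and zeros elsewhere. Let $\fy_i$ be the minor of $\Phi$ obtained by deleting the first $i-1$ rows and columns.

The initial extended cluster of $\NGCC$ consists of all $g_{ij}$ and $h_{ij}$, the $\fy_i$ with $i\le(n-1)^2$, and $\tilde c_1,\dots,\tilde c_{n-1}$. These polynomials are irreducible \cite[Lemma~4.2]{GSVstair}. The frozen variables are the $g_{i1}$, $h_{1j}$ and $\tilde c_i$, and only $g_{11}=\det X$ and $h_{11}=\det Y$ are inverted in $\hA$.

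We need little about the quiver, which is described in \cite[Section~3.1]{GSV}. The vertex $\fy_1$ has multiplicity $n$, and all other multiplicities equal $1$. The string at $\fy_1$ is formed by the $\tilde c_i$, whose vertices are isolated. The only frozen neighbors of $\fy_1$ are $g_{11}$ and $h_{11}$, each joined to it by one edge.

\begin{theorem}[{\cite[Theorem~3.1 and Proposition~3.7]{GSV}}]\label{known}
The structure $\NGCC$ is regular, complete, and compatible with the standard bracket. All entries of $Y$ and of $X_{[2,n]}$ are among its cluster variables.
\end{theorem}

\section{The generalized cluster algebra on $D(GL_n)$}\label{generation}

\subsection{The main statement}
For a regular structure $\GCC$ on $V$, let $\Gamma(\GCC)$ be the closed subset of $V^\circ$ where the differentials of all cluster variables span a subspace of codimension at least two in the cotangent space. It depends only on $V^\circ$ and $\A^\circ$, and it is empty if $\O(V)\subseteq\A^\circ$.

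For $(X,Y)\in D$, put $U=XY^{-1}$ and let $\K$ be the span of $e_1,Ue_1,U^2e_1,\dots$. Define
\[
\ZZ=\{(X,Y)\in D:\ \dim\K\le n-2\}.
\]

\begin{theorem}\label{main}
{\rm (i)} For $n\le3$, all entries of $X$ and $Y$ are cluster variables of $\NGCC$. Hence $\A(\NGCC)=\O(D)$.

{\rm (ii)} For $n\ge4$ and every admissible structure $\GCC$ on $D$, the set $\Gamma(\GCC)$ is nonempty and has codimension at most two. Hence no generalized cluster structure compatible with the standard bracket satisfies $\A=\O(D)$.

{\rm (iii)} For $n\ge4$, one has $\Gamma(\NGCC)=\ZZ\cap D^\circ$. No entry of the first row of $X$ belongs to $\A^\circ(\NGCC)$, or is even integral over this ring.
\end{theorem}

\begin{proof}
Part (ii) follows from Theorem~\ref{criterion} and Lemma~\ref{chartD}. The idea is that on a generic leaf the zero set of a cluster variable may split into several components (Section~\ref{leaves}), that any four of them define a mutation invariant cycle supported in $\Gamma(\GCC)$ (Section~\ref{cycle}), and that topology forces one such cycle to be nonzero (Section~\ref{nonzero}). Part (iii) is proved in Section~\ref{firstrow}, and part (i) in Section~\ref{small}.
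\end{proof}

In Sections~\ref{leaves}--\ref{nonzero}, $\GCC$ is an arbitrary admissible structure on $V$.

\subsection{Generic symplectic leaves}\label{leaves}
For ordinary cluster structures, related descriptions of leaves and of their divisors can be found in \cite{GSV03,GHK}.

\begin{lemma}\label{leaf}
For every seed $\Sigma$ there are a Poisson hypersurface $H_\Sigma\supseteq V\setminus V^\circ$ and a smooth morphism $\gamma$ from $V\setminus H_\Sigma$ to a torus whose nonempty fibers are the symplectic leaves outside $H_\Sigma$. Every such leaf $\SS$ has the following properties.

{\rm (i)} The set $\SS\cap T$ is dense in $\SS$ and isomorphic to a torus. The common zeros of two distinct variables of $\Sigma$ have codimension at least two in $\SS$.

{\rm (ii)} Suppose $x_k$ has zeros on $\SS$. Then the zero sets of $x_k$ and $x_k'$ on $\SS$ consist of $2r$ distinct prime divisors, $\Delta_1,\dots,\Delta_r$ and $\Delta_1',\dots,\Delta_r'$ respectively, and
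\begin{equation}\label{pencil}
\Div(a-\alpha_ib)=\Delta_i+\Delta_i'.
\end{equation}
Here $a$ and $b$ are monomials in disjoint sets of variables of $\Sigma$, and the $\alpha_i$ are distinct nonzero constants.

{\rm (iii)} Over a small ball around $\gamma(\SS)$, the $\Delta_i$ extend to analytic divisors whose restrictions to each leaf are the components of the zero set of $x_k$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of Laurent monomials in $\x$ that are Casimirs. For mutable $k$, let $\Lambda_k$ be the lattice of Laurent monomials in the $x_i$, $i\ne k$, that commute with all these $x_i$. Both are saturated in the lattice of all Laurent monomials. The homomorphism $\Lambda_k\to\mathbb Q$, $w\mapsto\{\log x_k,\log w\}$, has cyclic image, and its kernel lies in $\Lambda$. Choose $w_k\in\Lambda_k$ that maps to a generator of the image.

By compatibility, $P_k=x_kx_k'$ is an eigenvector of $\{\log x_i,\cdot\}$ for each $i\ne k$. So the ratios of its monomials lie in $\Lambda_k$, and
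\[
P_k=\mu_k\,q_k(w_k),
\]
where $\mu_k$ is a monomial of $P_k$ and $q_k$ is a polynomial over $\C[\Lambda]$ with $q_k(0)\ne0$. Call $k$ \emph{degenerate} if all these ratios are Casimirs; in this case take $q_k$ of degree zero. We have
\begin{equation}\label{xx}
\{x_k,x_k'\}=\{\log x_k,P_k\}=\kappa\, x_kx_k'+\kappa'\mu_kw_k\,q_k'(w_k)
\end{equation}
with constants $\kappa,\kappa'$, where $q_k'$ is the derivative of $q_k$.

If $k$ is degenerate, \eqref{xx} and Lemma~\ref{basic}(i),(iii) show that the zero set of $x_k$ in $V^\circ$ is Poisson. Remove all these sets from $V^\circ$ and call the result $V'$. If $k$ is not degenerate, then $\kappa'\ne0$. In this case the monomials in $\Lambda$ do not involve $x_k$, because they commute with $w_k$, and $\Lambda_k=\Lambda\times w_k^{\Z}$. Thus $\Lambda$ defines a morphism $\gamma\colon V'\to\operatorname{Spec}\C[\Lambda]$ that is constant on leaves.

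Outside a hypersurface in the base, the following hold:
\begin{itemize}
\item $\gamma$ is smooth, and the extreme coefficients of all $q_k$ are nonzero;
\item the fibers meet each set $\{x_i=0\}$ in codimension at least one;
\item for $i\ne j$, the fibers meet $\{x_i=x_j=0\}$ and $\{x_i'=x_j=0\}$ in codimension at least two.
\end{itemize}
The last property uses Lemma~\ref{basic}(iii). Let $H_\Sigma$ be the union of $V\setminus V'$ and the preimage of this hypersurface, and let $\SS$ be a fiber outside $H_\Sigma$.

The set $\SS\cap T$ is dense in $\SS$, and it is a coset of a subtorus since $\Lambda$ is saturated. It is symplectic, because $\Lambda$ spans the kernel of the rational matrix $(\{\log x_i,\log x_j\})$. This gives (i).

Let $k$ be nondegenerate. Then $\SS\cap T_k$ is given by $x_kx_k'=\mu_kq_k(w_k)$ over a torus on which $w_k$ is one of the coordinates. Since $\SS$ is smooth, the roots $\alpha_1,\dots,\alpha_r$ of $q_k$ on $\SS$ are simple. By \eqref{xx}, $\{x_k,x_k'\}$ does not vanish on $\{x_k=0\}\cap\SS\cap T_k$, so the Hamiltonian flow of $x_k'$ moves each point of this set into $T$. Therefore the bracket on $\SS$ is nondegenerate outside codimension two. Its degeneracy locus is the zero set of a Pfaffian, so this locus is empty, and $\SS$ is a leaf.

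Let $\Delta_i$ and $\Delta_i'$ be the closures in $\SS$ of the subsets $\{x_k=0,\,w_k=\alpha_i\}$ and $\{x'_k=0,\,w_k=\alpha_i\}$ of $\SS\cap T_k$. They are distinct prime divisors. By the codimension two conditions, $x_k$ and $x_k'$ vanish on no others. Write $w_k=a/b$ in lowest terms. Then \eqref{pencil} holds on $\SS\cap T_k$.

Let $E$ be any component of $\Div(a-\alpha_ib)$. Neither $a$ nor $b$ vanishes identically on $E$, since otherwise both would, contrary to (i). So $w_k=\alpha_i$ and $x_kx_k'=0$ on $E$, and hence $E$ meets $T_k$. This proves (ii). For (iii), use the same definition of $\Delta_i$ over a small ball in the base, where the simple roots $\alpha_i$ are holomorphic functions.
\end{proof}

\subsection{An invariant cycle}\label{cycle}
Call a leaf \emph{generic} if it lies outside $H_\Sigma$ for all the countably many seeds $\Sigma$ of $\GCC$. Two divisors without common components on a smooth variety have a well-defined intersection cycle. This product is bilinear and symmetric, and $\Div(f)\cdot E$ is the divisor of $f|_E$, see \cite[Chapter~2]{Fu}.

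\begin{proposition}\label{invariant}
Let $\SS$ be a generic leaf, and let $\Delta_1,\dots,\Delta_4$ be four distinct components of the zero set on $\SS$ of a cluster variable $x_k$. Then the support of the cycle
\[
\zeta=(\Delta_1-\Delta_2)\cdot(\Delta_3-\Delta_4)
\]
is contained in $\Gamma(\GCC)$.
\end{proposition}

\begin{proof}
We first show that $\zeta$ has an expression of the same form in every seed. A mutation at a vertex other than $k$ does not change $x_k$. For the mutation at $k$, put $F_i=\Div(a-\alpha_ib)$, so that $\Delta_i'=F_i-\Delta_i$. The divisor $F_1-F_2$ is that of the function $(a-\alpha_1b)/(a-\alpha_2b)$, which is a nonzero constant on every component of $F_3$ and $F_4$. So $F_1-F_2$ has zero intersection cycle with each of these components. The same holds with the pairs $\{1,2\}$ and $\{3,4\}$ interchanged. Expanding the product gives
\[
(\Delta'_1-\Delta'_2)\cdot(\Delta'_3-\Delta'_4)=(\Delta_1-\Delta_2)\cdot(\Delta_3-\Delta_4),
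\]
as required.

Now let $Z$ be a component of the support of $\zeta$, and take any seed. Then $Z$ lies in two of the divisors $\Delta_i$ of that seed, so $a=b=0$ on $Z$ by \eqref{pencil}. Hence two distinct variables $x_i,x_j$ of the seed vanish on $Z$. By Lemma~\ref{leaf}(i), $Z$ is an irreducible component of $\{x_i=x_j=0\}\cap\SS$. The Hamiltonian field of each variable of the seed preserves the ideal $(x_i,x_j)$, and so it is tangent to $Z$.

Thus, at a smooth point $z$ of $Z$, the differentials of all cluster variables of $\GCC$ lie in the preimage of $T_zZ$ under the surjection $T_z^*V\to T_z\SS$ given by the bracket. This preimage has codimension two.
\end{proof}

\begin{remark}
The support of $\zeta$ meets no cluster torus, so it consists of deep points in the sense of \cite{BM,CGSS}. The construction needs four components, which explains the threshold in Theorem~\ref{main}.
\end{remark}

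\subsection{Nonvanishing of the cycle}\label{nonzero}
Let $W\colon V\to GL_\ell$ be a regular map such that the coefficients of the characteristic polynomial of $W$ are Casimirs. Let $B\subset GL_\ell$ be an open ball around $\one$ in the operator norm, and let $G$ be a connected complex manifold. A holomorphic open embedding $\iota\colon G\times B\to V$ is a \emph{scalar chart of size $\ell$} if:
\begin{itemize}
\item[(a)] $W\circ\iota$ is the projection to $B$;
\item[(b)] there is a Poisson hypersurface $H_0$ with the following property. If $g\in G$ and $O$ is a connected component of the intersection of $B$ with a conjugacy class, then every leaf outside $H_0$ that meets $\iota(g,O)$ contains it.
\end{itemize}

\begin{theorem}\label{criterion}
If $V$ has a scalar chart of size $\ell\ge4$, then for every admissible structure $\GCC$ on $V$ the set $\Gamma(\GCC)$ is nonempty and has codimension at most two.
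\end{theorem}

\begin{proof}
Let $\B$ be the connected complex manifold of pairs $\beta=(g,\lambda)$, where $g\in G$ and $\lambda\in B$ is diagonal with distinct entries. Let $\SS_\beta$ be the leaf through $\iota(\beta)$.

No Poisson hypersurface $H\supseteq H_0$ contains $\iota(\B)$. Indeed, choose a point $\iota(g,w)\notin H$ with $w$ close to a diagonal matrix with distinct entries. The component $O$ through $w$ contains such a diagonal matrix, and $\iota(g,O)$ is disjoint from $H$ by (b). Consequently $\B_H=\{\beta:\iota(\beta)\notin H\}$ is the complement of a proper analytic subset, and so it is open, dense and connected.

Fix a seed $\Sigma$ and put $H=H_0\cup H_\Sigma$. Let $\F$ be the flag manifold, viewed as the quotient of the unitary group of size $\ell$ by its diagonal subgroup. By (b), for $\beta=(g,\lambda)\in\B_H$ there is a map
\[
j_\beta\colon\F\to\SS_\beta,\qquad u\mapsto\iota(g,u\lambda u^{-1}).
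\]
For mutable $k$, let $\Theta_k(\beta)\subset H^2(\F,\Z)$ be the set of classes $j_\beta^*[\Delta]$, where $\Delta$ runs over the components of the zero set of $x_k$ on $\SS_\beta$. By Lemma~\ref{leaf}(iii), this set is locally constant in $\beta$. Hence it is a set $\Theta_k$ independent of $\beta\in\B_H$. Permuting the entries of $\lambda$ does not change the leaf, and it composes $j_\beta$ with the Weyl group action on $\F$. Therefore $\Theta_k$ is $S_\ell$-invariant.

The eigenspaces of $W$ for the eigenvalue $\lambda_1$ form an algebraic line bundle on $\SS_\beta$. Its pullback to $\F$ is a tautological line bundle, whose first Chern class is nonzero. On the other hand, $\SS_\beta\cap T$ is a torus, so the components of the zero sets of the $x_k$ generate $\operatorname{Pic}\SS_\beta$. It follows that some $\Theta_k$ contains a nonzero class.

By Borel's theorem, $H^*(\F,\C)$ is the quotient of $\C[t_1,\dots,t_\ell]$ by the ideal generated by the symmetric polynomials without constant term. So $H^2$ is the standard representation of $S_\ell$, in which every nonzero orbit has at least $\ell\ge4$ elements. Moreover, $H^4$ is the quotient of $\operatorname{Sym}^2H^2$ by a single quadratic form of rank $\ell-1\ge3$. Such a form is irreducible, so the product of two nonzero elements of $H^2$ is nonzero.

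Choose four components $\Delta_i$ with distinct classes $\theta_i\in\Theta_k$. The corresponding cycle satisfies
\[
j_\beta^*[\zeta]=(\theta_1-\theta_2)(\theta_3-\theta_4)\ne0,
\]
so $\zeta\ne0$. By Proposition~\ref{invariant}, if $\beta\in\B_H$ and $\SS_\beta$ is generic, then $\Gamma(\GCC)$ contains a subvariety of codimension two in $\SS_\beta$.

Suppose $\Gamma(\GCC)$ is empty or has codimension at least three. Then the same is true of its intersection with every fiber of $\gamma$ outside some Poisson hypersurface $H'\supseteq H$. By Baire's theorem, there is $\beta\in\B_{H'}$ with $\SS_\beta$ generic. This is a contradiction.
\end{proof}

\begin{lemma}\label{chartD}
The double $D(GL_n)$ has a scalar chart of size $n$, with $W=Y^{-1}X$.
\end{lemma}

\begin{proof}
Let $G^*\subset D$ be the group of pairs $(b_+,b_-)$ of an upper and a lower triangular matrix with mutually inverse diagonals. Its Lie algebra consists of the pairs $(R_+(\eta),R_-(\eta))$. The map $(b_+,b_-)\mapsto b_-^{-1}b_+$ has a holomorphic inverse $w\mapsto(b_+(w),b_-(w))$ on a small ball $B$. Put $G=GL_n$ and
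\[
\iota(g,w)=(gb_+(w),gb_-(w)).
\]
This is a biholomorphism onto $W^{-1}(B)$, and it satisfies (a).

For a function $f=F(W)$ we have $\xi=0$ and $\eta=[\nabla F,W]$, where $dF=\Tr(\nabla F\,dW)$. In particular, conjugation invariant functions of $W$ are Casimirs. By \eqref{ham}, the Hamiltonian field of $f$ is tangent to the cosets $(g,g)G^*$, hence to the sets $\iota(g,B)$, and
\[
\dot W=WR_+(\eta)-R_-(\eta)W=\bigl[W,\ R_+([\nabla F,W])-\nabla F\cdot W\bigr].
\]
The linear map $\delta\mapsto R_+([\delta,W])-\delta W$ equals $-\operatorname{id}$ at $W=\one$, so it is invertible if $B$ is small. Hence these Hamiltonian fields span the tangent spaces of each connected manifold $\iota(g,O)$, which therefore lies in one leaf. So (b) holds with $H_0$ empty.
\end{proof}

\subsection{The first row of $X$}\label{firstrow}
Let $n\ge4$. We use $(U,Y)$ as coordinates on $D$. Consider the pairs consisting of an $(n-2)$-dimensional subspace that contains $e_1$ and an invertible $U$ that preserves it. They form an irreducible variety of dimension
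\[
2(n-3)+n^2-2(n-2)=n^2-2.
\]
For a general pair the subspace equals $\K$. Hence $\ZZ$ is irreducible of codimension two, and $\dim\K=n-2$ at its general point.

Let $\pi=(Y,X_{[2,n]},c_1,\dots,c_n)$. By Theorem~\ref{known}, the components of $\pi$ lie in $\A(\NGCC)$. All frozen variables are functions of $\pi$. A change of the first row of $X$ can be written as $X\mapsto X+e_1vY$ with a row vector $v$, and
\[
\det(\lambda-U-e_1v)=\det(\lambda-U)\bigl(1-v(\lambda-U)^{-1}e_1\bigr).
\]
So the $c_i$ are affine in $v$, and they are unchanged exactly when $v$ annihilates $\K$. Thus the fiber of $\pi$ through $(X,Y)$ is the affine space
\begin{equation}\label{fiber}
\{(X+e_1vY,\,Y):\ v\K=0\},
\end{equation}
its tangent space is $\ker d\pi$, and $\K$ is constant on it.

It follows that $\Gamma(\NGCC)\subseteq\ZZ\cap D^\circ$. By Theorem~\ref{main}(ii) and the irreducibility of $\ZZ$, the two sets are equal and nonempty.

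At a point of $D^\circ$ with $\dim\K=n-2$, the common kernel of the differentials of $\A^\circ$ has dimension at least two and lies in the plane $\ker d\pi$. So it equals $\ker d\pi$. Hence every element of $\A^\circ$ is constant on the plane \eqref{fiber} through such a point, and so is every regular function integral over $\A^\circ$. But $Ye_j\notin\K$ at a general point of $\ZZ$, and then $x_{1j}$ is not constant on \eqref{fiber}. This proves Theorem~\ref{main}(iii).

\subsection{The cases $n=2$ and $n=3$}\label{small}
The next lemma lets us verify mutations without following the quiver.

\begin{lemma}\label{recognize}
{\rm (i)} Let $\x$ be an extended cluster of $\NGCC$, let $k$ be mutable, and let $z\in\O(D)$. If $x_kz$ is an irreducible polynomial in the other variables of $\x$ with all coefficients equal to $1$, then $z=x_k'$.

{\rm (ii)} If an involution $\sigma$ of $D$ permutes the frozen variables and takes some cluster of $\NGCC$ to a cluster, then it permutes the cluster variables.
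\end{lemma}

\begin{proof}
The units of $\O(D)$ are multiples of Laurent monomials in $g_{11}$ and $h_{11}$, so $x_k$ is not a unit. Hence $P_k$ is nonconstant, and its coefficients equal $1$. Now (i) follows from Lemma~\ref{basic}(ii).

Suppose that $\x$ and $\sigma\x$ are extended clusters. Lemma~\ref{basic}(ii), applied to both, shows that $\sigma P_k$ and the exchange polynomial of $\sigma x_k$ divide each other. So they are equal, and $\sigma$ takes the clusters adjacent to $\x$ to clusters. Induction gives (ii).
\end{proof}

By Theorem~\ref{known}, to prove Theorem~\ref{main}(i) it suffices to find such an involution that interchanges the entries of $X$ with those of $Y$.

For $n=2$ the initial cluster is $\fy_1=y_{21}x_{22}-y_{22}x_{21}$, $x_{22}$, $y_{22}$, and
\[
\fy_1\cdot(x_{12}y_{22}-x_{22}y_{12})=\det(x_{22}Y-y_{22}X)=h_{11}x_{22}^2+\tilde c_1x_{22}y_{22}+g_{11}y_{22}^2 .
\]
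So $\sigma(X,Y)=(Y^T,X^T)$, which permutes the frozen variables, takes the initial cluster to an adjacent one.

For $n=3$, consider the $6\times3$ matrix $\left[\begin{smallmatrix}Y\\X\end{smallmatrix}\right]$. Let $t_I$ be its minor in the rows $I$ and the last $|I|$ columns, and let $l_I$ be its minor in the rows $I$ and the first $|I|$ columns. The frozen variables are $t_1,t_{12},t_{123},t_{456},l_{56},l_6,c_1,c_2$. The initial mutable variables are $t_2,t_3,t_{23},t_6,t_{56},x_{32}$, $\fy_4=t_{356}$ and, by Laplace expansion,
\[
\fy_1=t_{235}t_{356}-t_{236}t_{256},\quad
\fy_2=t_{35}t_{356}-t_{36}t_{256},\quad
\fy_3=t_{5}t_{356}-t_{6}t_{256}.
\]
Put $\psi=t_{236}t_{346}-t_{136}t_{356}$ and $\chi=t_{134}t_{346}-t_{136}t_{146}$. We claim that
\begin{alignat*}{4}
&(1)\ \ &\fy_3\,t_{36}&=\fy_2t_6+t_3t_{56}t_{356},\qquad &&(8)\ \ &t_{36}\,t_{156}&=t_{16}t_{356}+t_{56}t_{136},\\
&(2)&\fy_2\,t_{236}&=\fy_1t_{36}+t_{23}t_{356}^2, &&(9)&t_{236}\,t_{346}&=\psi+t_{136}t_{356},\\
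&(3)&\fy_1\,\psi&=\det(t_{356}Y+t_{236}X),\quad &&(10)\ \ &\psi\,\chi&=\det(t_{346}Y+t_{136}X),\\
&(4)&t_2\,t_{13}&=t_1t_{23}+t_3t_{12}, &&(11)\ \ &t_{356}\,t_{146}&=t_{136}t_{456}+t_{156}t_{346},\\
&(5)&t_3\,t_{16}&=t_1t_{36}+t_6t_{13}, &&(12)&t_6\,y_{12}&=t_{16}+t_1x_{32},\\
&(6)&t_{23}\,t_{136}&=t_{13}t_{236}+t_{36}t_{123}, &&(13)&t_{56}\,l_{16}&=t_{16}l_{56}+x_{32}t_{156},\\
&(7)&t_{13}\,t_{126}&=t_{12}t_{136}+t_{16}t_{123}, &&(14)&t_{346}\,t_{134}&=\chi+t_{136}t_{146}.
\end{alignat*}

Identities (4)--(8) are instances of the three-term relation $t_{Ij}t_{Iik}=t_{Ii}t_{Ijk}+t_{Ik}t_{Iij}$ for $i<j<k$, where indices are taken in increasing order. Identities (1) and (2) reduce to this relation after substituting for the $\fy_i$ and dividing by $t_{356}$. Identity (11) is a short Pl\"ucker relation, (13) is the Desnanot--Jacobi identity for the rows $1,5,6$, and (9), (12), (14) are definitions.

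Both sides of (3) are invariant under simultaneous left multiplication of $X$ and $Y$ by a unipotent upper triangular matrix. Under right multiplication by $g$, both are multiplied by $(\det g)^4$. So we may assume that $Y=\one$ and $x_{21}=x_{32}=0$. Then $t_{236}=x_{31}$, $t_{356}=-x_{22}x_{31}$, $\fy_1=-x_{31}^2x_{23}$ and $\psi=-x_{31}^2x_{12}$, and both sides equal $x_{31}^4x_{12}x_{23}$. Finally, interchanging the first two rows of both $X$ and $Y$ takes $\fy_1$ to $\chi$, $\psi$ to $-\psi$, and (3) to (10).

Read the identities in order, each time replacing the first factor on the left by the second. Every right-hand side is a polynomial in the other variables of the current extended cluster, with coefficients $1$. It is irreducible, since it has no monomial factor and some variable occurs in exactly one of its terms, to the first power. By Lemma~\ref{recognize}(i), these are fourteen successive mutations. After the thirteenth, the cluster is
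\[
\chi,\quad t_{136},\ t_{146},\quad t_{126},\ t_{156},\quad t_{16},\ l_{16},\quad y_{12},\ x_{32},\quad t_{346}.
\]
Let $\sigma$ rotate the $6\times3$ matrix by $180^\circ$. It permutes the frozen variables, fixes $\chi$, interchanges the members of each of the four pairs shown, and takes $t_{346}$ to $t_{134}$. So it takes the thirteenth cluster to the fourteenth. This proves Theorem~\ref{main}(i).

\section{Infinitely many generalized cluster structures on $D(GL_n)$}\label{many}

\begin{theorem}\label{family}
For every $n\ge4$ there are generalized cluster structures $\GCC_m$, $m\in\Z$, on $D$ with $\GCC_0=\NGCC$ and the following properties.

{\rm (i)} Each $\GCC_m$ is regular, complete, and compatible with the standard Poisson--Lie bracket, and it has the same frozen variables as $\NGCC$.

{\rm (ii)} If $m\ne l$, then $\A^\circ(\GCC_m)\not\subseteq\A^\circ(\GCC_l)$. In particular, the structures are pairwise distinct, even up to multiplying cluster variables by constants and Laurent monomials in the frozen variables.

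{\rm (iii)} For each $l$, there are only finitely many $m\ge0$ such that an automorphism of the variety $D$ carries $\GCC_m$ to $\GCC_l$. The quivers of the $\GCC_m$, frozen vertices included, fall into infinitely many mutation classes.
\end{theorem}

\begin{proof}
Section~\ref{twist} defines a birational Poisson automorphism $\tau$ of $D$. In Section~\ref{transport} we transport $\NGCC$ by $\tau^m$ and correct the result along two divisors, which gives (i). Parts (ii) and (iii) are derived from Theorem~\ref{main}(iii) in Section~\ref{compare}.
\end{proof}

\subsection{The twist}\label{twist}
Write $X=\left[\begin{smallmatrix}X_1&X_2\\X_3&X_4\end{smallmatrix}\right]$ and $Y=\left[\begin{smallmatrix}Y_1&Y_2\\Y_3&Y_4\end{smallmatrix}\right]$, where the upper right blocks $X_2$ and $Y_2$ are $2\times2$. Define two regular $2\times2$ matrix functions on $D$ by
\[
A=Y_2\,(X^{-1})_{[n-1,n]}^{[1,2]},\qquad A'=(X^{-1})_{[n-1,n]}^{[1,2]}\,Y_2 .
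\]
Both have determinant $\pm g_{31}h_{1,n-1}/g_{11}$. Let $D'=\{g_{31}h_{1,n-1}\ne0\}$. On $D'$ we have $A=Y_2S^{-1}$ and $A'=S^{-1}Y_2$, where $S=X_2-X_1X_3^{-1}X_4$. Put $A_L=\diag(A,\one_{n-2})$, $A_R=\diag(\one_{n-2},A')$ and
\[
\tau(X,Y)=(A_L^{-1}XA_R,\ A_L^{-1}YA_R).
\]
This definition is suggested by the braid group actions on moduli of local systems of Goncharov and Shen \cite{GS}. The proof below is modeled on Goldman's twist flows \cite{Go}.

For an extended cluster $\x$ of $\NGCC$, put $\Omega=\bigwedge_i d\log x_i$. By \eqref{exchange}, a mutation changes only the sign of $\Omega$.

\begin{lemma}\label{tau}
The map $\tau$ is a Poisson automorphism of $D'$. It preserves $A$, $A'$, every frozen variable of $\NGCC$, and the form $\Omega$.
\end{lemma}

\begin{proof}
Use $S$ in place of $X_2$ as a coordinate on $D'$. The map $\tau$ fixes $S,Y_2,X_3,Y_3$, multiplies $X_1,Y_1$ on the left by $A^{-1}$, and multiplies $X_4,Y_4$ on the right by $A'$. So it is an automorphism, it preserves $A$ and $A'$, and its Jacobian is $1$.

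The variables $h_{1n}$ and $g_{i1}$, $i\ge2$, are functions of $S$, $Y_2$ and $X_3$. The remaining frozen variables are multiplied by $\det A'/\det A=1$.

By Lemma~\ref{basic}(i),(iii), the torus $T$ and the tori of the adjacent seeds cover $D^\circ$ outside codimension two. Hence $\Omega$ has neither zeros nor poles on $D^\circ$. It is therefore a constant volume form on $\Mat_n\times\Mat_n$ times a Laurent monomial in the frozen variables, and so it is preserved by $\tau$.

On the open set where $A$ is close to $\one$, consider $f=\frac12\Tr(\log A)^2$. Put $K=-\log A$ and $K'=S^{-1}KS=Y_2^{-1}KY_2$. Then
\[
df=\Tr(K\,dS\,S^{-1})-\Tr(K\,dY_2\,Y_2^{-1}),\qquad
dS=\begin{bmatrix}\one&-X_1X_3^{-1}\end{bmatrix}dX\begin{bmatrix}-X_3^{-1}X_4\\ \one\end{bmatrix},
\]
which gives
\[
\xi=\begin{bmatrix}0&-KX_1X_3^{-1}\\-Y_4Y_2^{-1}K&0\end{bmatrix},\qquad
\eta=\begin{bmatrix}0&-X_3^{-1}X_4K'\\-Y_2^{-1}KY_1&0\end{bmatrix}.
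\]
The zero diagonal blocks have sizes $2,n-2$ in $\xi$ and $n-2,2$ in $\eta$. Substitute these into \eqref{ham} and use $KS=SK'$ and $KY_2=Y_2K'$. The result is
\[
\dot X=\diag(K,0)X-X\diag(0,K'),\qquad \dot Y=\diag(K,0)Y-Y\diag(0,K').
\]
This flow preserves $S$ and $Y_2$, hence $K$ and $K'$, and its time one map is $\tau$. So $\tau$ is Poisson on a nonempty open set, and therefore on all of $D'$.
\end{proof}

\subsection{The structures $\GCC_m$}\label{transport}
The functions $x\circ\tau^m$ may have zeros or poles along $D\setminus D'$, and we remove these by rescaling. The bookkeeping is that of quasi-homomorphisms \cite{FrQ,FrCyc}. The invariance of $\Omega$ is what guarantees that the rescaled relations are again of the form \eqref{exchange}.

In this subsection $f$ ranges over $\{g_{31},h_{1,n-1}\}$, and $\nu_f$ is the order of vanishing along the prime divisor $\{f=0\}$. For a mutable cluster variable $x$ of $\NGCC$, put
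\[
x^{(m)}=(x\circ\tau^m)\prod_f f^{-\nu_f(x\circ\tau^m)},
\]
and for a frozen one put $x^{(m)}=x$. All these functions are regular on $D$. By Lemma~\ref{tau}, each resulting family $\x^{(m)}$ freely generates $\C(D)$ and is log-canonical.

\begin{lemma}\label{toric}
The value of $\nu_f$ on a Laurent polynomial in $\x^{(m)}$ is the lowest exponent of $f$ in this polynomial. Moreover, $\x^{(0)}=\x$.
\end{lemma}

\begin{proof}
We have $\O(D)\subseteq L(\x)$, and $f$ is not inverted in $L(\x)$. So the open set where all variables of $\x$ other than $f$ are nonzero is the product of a torus and a line with coordinate $f$. Hence $\x^{(0)}=\x$, and $\Omega$ has a simple pole along $\{f=0\}$.

By Lemma~\ref{tau}, $\bigwedge_i d\log x_i^{(m)}=\Omega$. The variables of $\x^{(m)}$ other than $f$ have order zero along $\{f=0\}$. Up to sign, the residue of $\Omega$ is the wedge product of the logarithmic differentials of their restrictions to this divisor. The residue is nonzero, so these restrictions are algebraically independent. This gives the first claim.
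\end{proof}

For a seed $\Sigma$ of $\NGCC$, put $y_k=\prod_ix_i^{b_{ki}}$. Define a seed $\Sigma^{(m)}$ with the extended cluster $\x^{(m)}$ and with the same multiplicities, strings and entries $b_{ki}$ as $\Sigma$, except that
\[
b^{(m)}_{kf}=\nu_f(y_k\circ\tau^m).
\]
We show that $\Sigma\mapsto\Sigma^{(m)}$ commutes with mutations.

In the initial seed, and hence in all seeds, $d_k$ divides $b_{kf}$. It also divides $b_{ki}$ for mutable $i$, and so it divides $b^{(m)}_{kf}$. The strings do not involve $f$. Therefore
\[
\nu_f\bigl((M_{kr}/M_{k0})\circ\tau^m\bigr)=rb_{kf}^{(m)}/d_k .
\]
By Lemma~\ref{toric}, $\nu_f(P_k\circ\tau^m)$ is the least of the numbers $\nu_f(M_{kr}\circ\tau^m)$. It follows that
\begin{equation}\label{orders}
\nu_f\bigl((M_{kr}/P_k)\circ\tau^m\bigr)=\frac{r}{d_k}\,[b^{(m)}_{kf}]_++\frac{d_k-r}{d_k}\,[-b^{(m)}_{kf}]_+ .
\end{equation}
Compose \eqref{exchange} with $\tau^m$ and divide it by $\prod_ff^{\nu_f(P_k\circ\tau^m)}$. The left-hand side becomes $x_k^{(m)}(x_k')^{(m)}$. By \eqref{orders}, the right-hand side becomes the exchange polynomial of $\Sigma^{(m)}$.

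Next, \eqref{exchange} and \eqref{matmut} give $y_k'=y_k^{-1}$ and
\[
y_j'=y_j\,(M_{kd_k}/P_k)^{[b_{jk}]_+}\,(M_{k0}/P_k)^{-[-b_{jk}]_+},\qquad j\ne k.
\]
Compose with $\tau^m$, apply $\nu_f$, and use \eqref{orders}. This shows that the numbers $b^{(m)}_{jf}$ obey the mutation rule. Thus the seeds $\Sigma^{(m)}$ form a generalized cluster structure $\GCC_m$, which is regular and compatible.

It remains to prove completeness. Put $e=g_{31}h_{1,n-1}$. By Lemma~\ref{toric}, for every $m$,
\begin{equation}\label{cut}
L(\x^{(m)})=\{F\in L(\x^{(m)})[e^{-1}]:\ \nu_f(F)\ge0\ \text{for both } f\}.
\end{equation}
For $m=0$, this and Theorem~\ref{known} give $\bigcap_\x L(\x)[e^{-1}]=\O(D)[e^{-1}]=\O(D')$. Composition with $\tau^m$ preserves $\O(D')$ and takes $L(\x)[e^{-1}]$ onto $L(\x^{(m)})[e^{-1}]$. By \eqref{cut}, $\UU(\GCC_m)$ therefore consists of the elements of $\O(D')$ that have no poles along the two divisors. So it equals $\O(D)$, which proves Theorem~\ref{family}(i).

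\subsection{Comparison of the structures}\label{compare}
By construction, $\A^\circ(\GCC_m)$ is the pullback of $\A^\circ(\NGCC)$ by $\tau^m$. Theorem~\ref{main}(iii) then gives
\[
\Gamma_m:=\Gamma(\GCC_m)=\tau^{-m}(\ZZ\cap D^\circ).
\]
The closure $\overline\Gamma_m$ in $D$ is irreducible of codimension two. Since $U\circ\tau^m=A_L^{-m}UA_L^m$, a point of $D'$ lies in $\overline\Gamma_m$ if and only if $A_L^me_1$ lies in a $U$-invariant subspace of codimension two.

\begin{lemma}\label{section}
For fixed $U$ close to $\one$, the map $GL_n\to\Mat_2$, $Y\mapsto A(UY,Y)$, has a regular section.
\end{lemma}

\begin{proof}
Factor $U^{-1}=N_-N_+$ with respect to blocks of sizes $2$ and $n-2$. Here $N_-$ is block lower triangular with identity diagonal blocks, and $N_+$ is block upper triangular with an invertible upper left block $N_0$. For $C\in\Mat_2$ put
\[
Y=N_-Y_C,\qquad Y_C=\begin{bmatrix}\one_2&0&C\\-\one_2&0&\one_2-C\\0&\one_{n-4}&0\end{bmatrix}.
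\]
The matrix $Y_C$ is invertible, and the last two rows of its inverse are $[\one_2\ \one_2\ 0]$. Since $Y_2=C$ and $X^{-1}=Y_C^{-1}N_+$, we get $A=CN_0$.
\end{proof}

To prove Theorem~\ref{family}(ii), we may apply a power of $\tau$ and assume that $l=0$. Choose $U$ close to $\one$ for which $e_1$ is an eigenvector and $e_2$ is a cyclic vector. By Lemma~\ref{section}, we can choose $Y$ so that $A$ is invertible and $A^me_1=e_2$. The resulting point lies in $\overline\Gamma_0$ but not in $\overline\Gamma_m$. An inclusion $\A^\circ(\GCC_m)\subseteq\A^\circ(\GCC_0)$ would imply $\Gamma_0\subseteq\Gamma_m$, so it is impossible.

\begin{lemma}\label{mult}
For $m\ge1$, the variety $\overline\Gamma_m$ has a point of multiplicity at least $m$.
\end{lemma}

\begin{proof}
Choose $U_0$ close to $\one$, with simple spectrum, for which $e_2^T$ and $e_2^T+e_3^T$ are left eigenvectors. For $U$ near $U_0$, normalize the corresponding left eigenvectors as $(s_1,1,*,\dots,*)$ and $(s_2,1,*,\dots,*)$. The functions $s_1,s_2$ of $U$ vanish at $U_0$ and have independent differentials. Let $Y_0$ be the value at $A=0$ of the section in Lemma~\ref{section}. Then $s_1$, $s_2$ and the four entries of $A$ are part of a local coordinate system on $D$ centered at $(U_0,Y_0)$.

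Consider the analytic germ
\begin{equation}\label{germ}
s_1=s_2,\qquad s_1(A^m)_{11}+(A^m)_{21}=0 .
\end{equation}
The polynomials $(A^m)_{11}$ and $(A^m)_{21}$ are coprime, since their common zeros form a proper subset of the irreducible hypersurface $\det A=0$. So the second polynomial in \eqref{germ} is irreducible, and it does not divide $\det A$. Hence the germ is reduced, it has codimension two and multiplicity $m$, and its intersection with $D'$ is dense in it.

At the points of this intersection, both eigenvectors annihilate $A_L^me_1$. So the germ is a union of local components of $\overline\Gamma_m$, and the lemma follows.
\end{proof}

An automorphism of $D$ that carries $\GCC_m$ to $\GCC_l$ identifies $\overline\Gamma_m$ with $\overline\Gamma_l$. The multiplicities of the points of $\overline\Gamma_l$ are bounded, so Lemma~\ref{mult} gives the first claim of Theorem~\ref{family}(iii).

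Finally, suppose that a quiver of $\GCC_m$ is isomorphic to a quiver of $\GCC_l$. After permuting isolated vertices, we may assume that the isomorphism matches the strings. It preserves the set $\{g_{11},h_{11}\}$, since these are the only frozen vertices joined to the vertex of multiplicity $n$ by a number of edges not divisible by $n$. The induced automorphism of $\C(D)$ thus preserves $\hA$ and carries $\GCC_m$ to $\GCC_l$. By completeness, it comes from an automorphism of $D$. So the second claim follows from the first.

\section{Periodic band matrices}\label{band}

Let $2\le k\le n$. Following \cite[Section~5]{GSV}, let $\L_{kn}\subset\Mat_n\times\Mat_n$ be the set of pairs $(X,Y)$ of the following form. Row $j$ of $[X\ Y]$ is zero except for consecutive entries $a_{1j},\dots,a_{k+1,j}$, the last of which lies on the diagonal of $Y$, and $a_{1j}a_{k+1,j}\ne0$. The standard bracket restricts to $\L_{kn}$.

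By \cite[Theorem~5.1]{GSV}, $\L_{kn}$ carries a complete compatible structure $\GCC(\Sigma_{kn})$. Up to signs, its frozen variables are the $a_{1j}$, the $a_{k+1,j}$, and $c_1,\dots,c_{k-1}$. The proof of \cite[Proposition~5.3]{GSV} shows that for each initial mutable variable $x_i$, the ratio of the extreme terms of $P_i$ does not commute with $x_i$.

\begin{theorem}
For $4\le k\le n$, no generalized cluster structure on $\L_{kn}$ compatible with the standard bracket satisfies $\A=\O(\L_{kn})$. In particular, $\A\ne\UU$ for $\GCC(\Sigma_{kn})$, and this remains so after the frozen variables are inverted.
\end{theorem}

\begin{proof}
By Theorem~\ref{criterion}, it suffices to find a scalar chart of size $k$. For $k=n$, the variety $\L_{nn}$ consists of pairs of an invertible upper and an invertible lower triangular matrix, and we restrict the chart of Lemma~\ref{chartD} to diagonal $g$.

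Let $k<n$. Extend the $a_{ij}$ periodically in $j$. Define vectors $v_j\in\C^k$ by $v_j=e_j$ for $1\le j\le k$ and $\sum_{i=1}^{k+1}a_{ij}v_{j+i-1}=0$ for all $j$. Then $v_{j+n}=Wv_j$, where the monodromy $W$ is a product of $n$ companion matrices. The eigenvalues of $W$ are the nonzero roots $\mu$ of $\det(X+\mu Y)$. So its characteristic polynomial is $\sum_i(c_i/c_0)\mu^{k-i}$, whose coefficients are Casimirs. Also $\det W=\pm\prod_ja_{1j}/a_{k+1,j}$.

Let $u_j$ be a nonzero row vector annihilating $v_{j+1},\dots,v_{j+k-1}$. Differentiating the product of companion matrices shows that $(\partial W/\partial a_{ij})W^{-1}$ is a nonzero multiple of $v_{j+i-1}u_j$. A matrix is orthogonal, for the trace form, to all these matrices with $2\le i\le k$ exactly when every $u_j$ is a left eigenvector of it.

Now choose an $n$-periodic sequence $u_j$ such that any $k$ terms of a period are independent, and let $v_j$ be an $n$-periodic sequence of nonzero vectors annihilated by $u_{j-k+1},\dots,u_{j-1}$. Any $k$ consecutive $v_j$ are independent, so the linear relations among the $v_j$ define a point of $\L_{kn}$ with $W=\one$. Since $n>k$, only scalar matrices have all the $u_j$ as eigenvectors. Thus at this point the derivatives of $W$ in the $a_{ij}$ with $2\le i\le k$ span $\mathfrak{sl}_k$. Together with the derivative in $a_{11}$, they span $\mathfrak{gl}_k$.

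Consequently, the entries of $W$, the $a_{1j}$ with $j\ge2$, and the $a_{k+1,j}$ are part of a local coordinate system. These coordinates give an embedding $\iota\colon G\times B\to\L_{kn}$ that satisfies (a) and for which all frozen variables of $\Sigma_{kn}$ are constant on each set $\iota(g,O)$.

No vertex of $\Sigma_{kn}$ is degenerate in the sense of the proof of Lemma~\ref{leaf}. By that proof, the leaves outside $H_{\Sigma_{kn}}$ are level sets in $\L_{kn}^\circ$ of Laurent monomials in the frozen variables. So (b) holds with $H_0=H_{\Sigma_{kn}}$.
\end{proof}

\end{document}
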